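\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\hodge}{\boldsymbol{\omega}}
\newcommand{\tp}[1]{{}^{t}\!#1}
\newcommand{\car}[2]{\left[{\substack{#1\\#2}}\right]}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Jac}{Jac}
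\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tact}{Tact}

\begin{document}

\title{On a formula of Klein for plane curves of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Plane curve, Jacobian, discriminant, Thetanullwerte, net of quadrics, abelian threefold}
\subjclass[2020]{Primary 14K25; Secondary 14H42, 14H50, 14M12}

\begin{abstract}
Serre's conjecture on abelian threefolds rests on an identity between the Thetanullwerte and the discriminant of a plane quartic. We extend this identity, with its exact constant, to smooth or nodal plane curves of any degree and to each theta function separately. We also extend the conjecture itself to an arbitrary base ring, characteristic $2$ included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Klein's formula}
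Let $F=0$ be a smooth plane quartic over $\CC$. Let $\Omega$ be the matrix of $a$-periods of its standard differentials, $\tau$ its Riemann matrix, and $\chi_{18}(\tau)$ the product of the $36$ even Thetanullwerte, with characteristics in $\{0,1\}$. If $\Disc$ is normalized as a primitive integral polynomial, then
\begin{equation}\label{klein}
(2\pi)^{54}\,\frac{\chi_{18}(\tau)}{(\det\Omega)^{18}}=2^{28}\,(\Disc F)^2 .
\end{equation}
Klein \cite{klein} found this relation up to a constant. Lachaud and Ritzenthaler \cite[Th.~4.3.1]{LR} computed $\chi_{18}$ on a family of threefolds attached to symmetric matrices of size $3$, as a polynomial in the matrix. This gave \eqref{klein} for Ciani quartics, hence the value of the constant. A modern proof for all quartics is due to Lachaud, Ritzenthaler and Zykin \cite{LRZ}, who also discuss the difficulties met in higher genus.

\subsection{Curves of higher degree}
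From degree $6$ on, an even Thetanullwert can vanish on a smooth plane curve, so the product of all of them is not a power of the discriminant. We therefore look at one theta function at a time.

A theta characteristic $\kappa$ on the normalization of a nodal plane curve is the cokernel of a symmetric matrix $M$ of ternary forms, whose determinant $F$ is an equation of the curve. By the theorem of Riemann and Kempf, the Taylor series of $\theta[\kappa]$ begins with $\gamma\cdot\Cat_M$, where $\Cat_M$ is an explicit determinant and $\gamma$ is a nonzero constant. Our main result (Th.~\ref{main}) is the identity
\begin{equation}\label{mainintro}
(2\pi)^{4p}\,\frac{\gamma^8}{(\det\Omega)^4}=\Delta(M).
\end{equation}
Here $p$ is the arithmetic genus, and $\Delta$ is the discriminant of the hypersurface $\sum M_{ij}(x)y_iy_j=0$, an irreducible polynomial over $\ZZ$ whose sign we specify. This holds when the entries of $M$ have positive degrees. In the remaining cases $\Delta(M)$ is replaced by a limit of such discriminants (Th.~\ref{negative}). Since any curve has a nodal plane model, every theta characteristic of every curve is covered. Here are three consequences, for a curve of degree $d\geq3$.
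\begin{enumerate}
\item Each nonzero Thetanullwert of a Jacobian is, up to the period in \eqref{mainintro}, an eighth root of the discriminant of a net of quadrics (Cor.~\ref{net}).
\item If $F$ is smooth and $d$ is odd, one can take $M=(F)$. Then $\Disc F$ is read off from a single theta function (Th.~\ref{odd}).
\item If $F$ is smooth and $d$ is arbitrary, one can take $M$ linear. Then
$$
\Disc F=\varepsilon_d\,P(M)^2\,(2\pi)^{4p}\,\frac{\theta[\kappa](0,\tau)^8}{(\det\Omega)^4},
$$
where $P(M)$ is the determinant of the coefficients of the cofactors of $M$, and $\varepsilon_d$ is $-1$ if $d\equiv3\pmod 4$ and $1$ otherwise (Cor.~\ref{alldegrees}).
\end{enumerate}
For $d=4$, the product of $36$ instances of \eqref{mainintro} is the eighth power of Klein's formula; see the remark after Cor.~\ref{net}.

The idea of attaching a factor of the discriminant to each theta function is Klein's, who carried it out for quartics in \cite{klein} with unspecified constants. For $d=4$ the factorization used in (3) goes back to Salmon; see \cite{PSV}. Tran \cite{tran} treats cubics by determinantal representations, and asks whether they can serve for quartics. The hyperelliptic prototype is Thomae's formula \cite{thomae}. For general curves, formulas for quotients of Thetanullwerte are given in \cite{SB} and \cite{celik}, and the product in genus $4$ is studied in \cite{MV}.

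\subsection{Serre's conjecture}
Let $(A,\lambda)$ be a geometrically indecomposable principally polarized abelian threefold over a field $K$. Its twist by a quadratic character $\varepsilon$, taken to be trivial in the hyperelliptic case, is a Jacobian over $K$ \cite{lauter}. Serre predicted that $\varepsilon$ is given by the square root of $\chi_{18}(A,\lambda)$. This is proved in \cite{LR} for the family above, and in \cite{LRZ} and \cite{meagher} in general, if the characteristic is not $2$. In characteristic $2$ one has explicit results for special families \cite{NR}, and the geometric test of \cite{BR}.

We show that $\chi_{18}$ answers the question over any ring, because it is the discriminant of the Torelli morphism over $\ZZ$ (Th.~\ref{torelli}). In characteristic $2$, the character $\varepsilon$ is given by the value of $\chi_{18}$ modulo $8$ on any lifting (Cor.~\ref{char2}). This part relies on \eqref{klein}.

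The article is arranged as follows. Sec.~\ref{algebra} is algebraic and introduces $\Delta$. In Sec.~\ref{analysis} we study the left hand side of \eqref{mainintro}, and compute it on direct sums. The two sides are compared in Sec.~\ref{comparison}. Sec.~\ref{serre} deals with Serre's conjecture. Two technical proofs are deferred to an appendix.

\section{Symmetric matrices of ternary forms}\label{algebra}

\subsection{Two classical invariants}
We write $V_k$ for the space of forms of degree $k$ in $x=(x_0,x_1,x_2)$, with its basis of monomials, and put $V_k=0$ if $k<0$. For $d\geq1$ let
$$p(d)=\tfrac12(d-1)(d-2)=\dim V_{d-3}.$$
The \emph{discriminant} of $F\in V_d$, for $d\ge2$, is
$$\Disc F=d^{-(d^2-3d+3)}\Res(\partial_0F,\partial_1F,\partial_2F).$$
It is an integral polynomial of degree $3(d-1)^2$, irreducible over $\ZZ$ and over $\CC$. In any characteristic, it is nonzero exactly when the curve $F=0$ is smooth \cite{demazure}.

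Let $F\in V_d$ and $G\in V_e$ with $d+e\geq3$. Their \emph{tact invariant} $\Tact(F,G)$ is an irreducible polynomial over $\ZZ$, defined up to sign, of degree $e(2d+e-3)$ in $F$. In any characteristic, it is nonzero exactly when the two curves are transversal, that is, meet in exactly $de$ distinct points \cite{benoist}. We put $\Disc=1$ for a line and $\Tact=1$ for two lines.

\subsection{Regular matrices}
A \emph{type} is a sequence $(d_1,\dots,d_n)$ of odd integers with sum $d\geq1$. It is \emph{positive} if all $d_i>0$, and \emph{linear} if all $d_i=1$. We denote by $\sS$ the affine space of symmetric matrices $M$ of size $n$ with
$$M_{ij}\in V_{(d_i+d_j)/2}.$$
Then $F=\det M$ belongs to $V_d$, and we call $X$ its zero locus. We say that $M$ is \emph{regular} if the system
\begin{equation}\label{system}
M(x)\,y=0,\qquad \tp{y}\,\partial_kM(x)\,y=0\quad(k=0,1,2)
\end{equation}
has no solution with $x\neq0$, $y\neq0$ over an algebraic closure. Euler's identity gives $\sum_kx_k\,\tp y\,\partial_kM\,y=\sum_id_iy_i(My)_i$, so in an affine chart two derivatives suffice.

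The system is invariant under $(x,y_i)\mapsto(sx,\,t\,s^{(1-d_i)/2}y_i)$. It thus defines a closed subset of a projective bundle over $\PP^2\times\sS$. Hence the set $\sZ$ of nonregular matrices is closed in $\sS$ over $\ZZ$.

\begin{lemma}\label{easy}
The following holds in any characteristic.
\begin{enumerate}
\item $X$ is a smooth curve if and only if $M$ is regular and of corank $\leq1$ everywhere.
\item If $M$ and $N$ are regular and their curves are transversal, then $M\oplus N$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Cof M$ be the matrix of cofactors, so that $\partial_kF=\operatorname{tr}(\Cof M\cdot\partial_kM)$. At a point of corank $\geq2$ this vanishes. At a point of corank $1$ with kernel spanned by $y$, we have $\Cof M=c\,y\,\tp y$ with $c\ne0$, and $\partial_kF=c\,\tp y\,\partial_kM\,y$. This proves (1).

A solution $(x,(y,y'))$ of \eqref{system} for $M\oplus N$ must have $y\ne0$ and $y'\ne0$. By the same formula, the gradients of $\det M$ and $\det N$ are then dependent at the common point $x$, which is excluded.
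\end{proof}

\begin{lemma}\label{normalform}
Let $M$ be regular over $\CC$. Near a point of $X$, it is holomorphically congruent to $\diag(s_1,1,\dots,1)$ or to $\diag(s_1,s_2,1,\dots,1)$, for some local coordinates $s_1,s_2$. In particular $X$ is a nodal curve.
\end{lemma}

\begin{proof}
The condition \eqref{system} is preserved by holomorphic congruences. We may thus assume $M=M'\oplus\Id$, where $M'$ has size $m\geq 1$ and vanishes at the point. Write $M'=s_1A+s_2B$ with $A,B$ symmetric and holomorphic. At the point, the quadratic forms $A$ and $B$ have no common nontrivial zero, so $m\leq2$. If $m=1$, then $M'$ is a coordinate. If $m=2$, the pencil has no base point, hence two distinct singular members. So $A$ and $B$ can be diagonalized simultaneously in a neighbourhood, and the diagonal entries of $M'$ then have independent differentials.
\end{proof}

Here and below, a nodal curve may be smooth or reducible.

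\subsection{The discriminant of a matrix}

\begin{lemma}\label{generic}
Assume that the type is positive.
\begin{enumerate}
\item In any characteristic, a general diagonal matrix is regular, and a general matrix has a smooth curve.
\item The variety $\sZ_\CC$ is irreducible. If $d\geq3$, its general member has a nodal curve.
\end{enumerate}
\end{lemma}

\begin{proof}
The claim on diagonal matrices follows from Lem.~\ref{easy}. The entries of $M$ have positive degrees, so their values and first derivatives at a point of an affine chart can be prescribed freely. Symmetric matrices of corank $\geq2$ have codimension $3$. Hence a general $M$ has corank $\leq1$ everywhere. It is also regular, which gives (1).

For fixed $(x,y)$, the system \eqref{system} imposes exactly $n+2$ linear conditions on $M$. So $\sZ_\CC$ is the image of a vector bundle over an irreducible base. Being nodal is an open condition, and it remains to give one example. If some $d_i\geq3$, take a singular nodal form of degree $d_i$. Otherwise take
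$$
\begin{bmatrix}0&x_2&x_1\\x_2&0&x_0\\x_1&x_0&0\end{bmatrix},
$$
which has corank $1$ at the nodes of $x_0x_1x_2=0$, and is not regular by Lem.~\ref{normalform}. In both cases, complete by general diagonal entries.
\end{proof}

\begin{proposition}\label{defdelta}
For each positive type there is a unique polynomial $\Delta$ on $\sS$, with integral coefficients, with the following properties.
\begin{enumerate}
\item If $d\leq2$, then $\Delta=1$. If $d\geq3$, then $\Delta$ is irreducible over $\ZZ$ and over $\CC$, and its complex zero locus is $\sZ_\CC$.
\item On diagonal matrices,
\begin{equation}\label{diagonal}
\Delta(\diag(f_1,\dots,f_n))=\prod_{i=1}^n(-1)^{(d_i-1)/2}\Disc f_i\cdot\prod_{i=2}^n\Tact(f_1\cdots f_{i-1},f_i)^2 .
\end{equation}
\end{enumerate}
Its degree is $4n\,p(d)+\sum_i(d_i^2-1)$.
\end{proposition}

Condition (1) determines $\Delta$ up to sign, and (2) fixes the sign. The existence and the degree will be obtained with Th.~\ref{main}. We call $\Delta(M)$ the \emph{discriminant} of $M$.

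\begin{example*}
If $M=x_0A_0+x_1A_1+x_2A_2$ is linear, \eqref{system} says that $y$ is a singular point of the intersection of the three quadrics $A_k$ of $\PP^{d-1}$. So $\Delta$ is the usual discriminant of a net of quadrics. It has degree $2d(d-1)(d-2)$, and \eqref{diagonal} reads
$$\Delta(\diag(l_1,\dots,l_d))=\prod_{i<j<k}\det(l_i,l_j,l_k)^4 .$$
\end{example*}

\subsection{Theta characteristics}\label{thetachar}
From here to the end of Sec.~\ref{comparison}, the base field is $\CC$. If $X:F=0$ is nodal and $f\in V_{d-3}$, let $\eta_f$ be the Poincar\'e residue along $X$ of
$$\frac fF\,(x_0\,dx_1\wedge dx_2-x_1\,dx_0\wedge dx_2+x_2\,dx_0\wedge dx_1).$$
We identify $V_{d-3}$ with $H^0(X,\omega_X)$ by $f\mapsto\eta_f$.

Let $M$ be regular, and let $\nu:C\to X$ be the normalization, which may be disconnected. By Lem.~\ref{normalform}, there is a line bundle $\kappa$ on $C$ and an exact sequence
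\begin{equation}\label{resolution}
0\longrightarrow\bigoplus_i\OO_{\PP^2}\bigl(\tfrac{-d_i-3}2\bigr)\xrightarrow{\ M\ }\bigoplus_i\OO_{\PP^2}\bigl(\tfrac{d_i-3}2\bigr)\longrightarrow\nu_*\kappa\longrightarrow0 .
\end{equation}
The same lemma shows that the residue of $\tp w\,M^{-1}w'$ defines an isomorphism $\kappa^{2}\simeq\omega_C$. So $\kappa$ is a theta characteristic. We have $H^0(\kappa)=W/MW'$, where
$$W=\bigoplus_iV_{(d_i-3)/2},\qquad W'=\bigoplus_iV_{(-d_i-3)/2},$$
and $r=h^0(\kappa)$ depends only on the type. The product of two sections $w,w'$ is the differential attached to $\tp w\,\Cof M\,w'\in V_{d-3}$.

Choose $w_1,\dots,w_r\in W$ giving a basis of $W/MW'$. Together with the images of the monomials of $W'$ they form a basis of $W$; let $D$ be its determinant in the monomial basis. For a linear form $u$ on $V_{d-3}$, we define the \emph{catalecticant}
$$\Cat_M(u)=D^{-2}\det\bigl(u(\tp w_a\,\Cof M\,w_b)\bigr)_{1\leq a,b\leq r}.$$
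It does not depend on the $w_a$. It makes sense, and is holomorphic in $M$, as soon as $\det M\neq0$. For a positive type we have $W'=0$ and $8r=\sum(d_i^2-1)$. We can then take the monomials for the $w_a$, and $\Cat_M(u)$ is a polynomial in $M$. For the linear type it equals $1$.

\begin{proposition}\label{exist}
Let $F=0$ be an irreducible nodal curve of degree $d\geq3$. Every theta characteristic $\kappa$ of its normalization comes from a regular matrix $M$ with $\det M=F$. The type can be taken linear if $h^0(\kappa)=0$, and equal to $(3,1,\dots,1)$ if $h^0(\kappa)=1$.
\end{proposition}

\begin{proof}
The sheaf $\nu_*\kappa$ is torsion free of rank $1$, with a symmetric self-duality with values in $\omega_X$. By \cite[Th.~B]{beauville}, such a sheaf has a minimal resolution \eqref{resolution} with $M$ symmetric, and we can scale $M$ so that $\det M=F$. A solution of \eqref{system} can only lie over a node. There the corank is $2$, and the tangent cone is the determinant of the pencil used in Lem.~\ref{normalform}. This pencil thus has two distinct singular members, hence no base point. So $M$ is regular.

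Assume $h^0(\kappa)\leq1$. Then $H^0(\kappa(-1))=0$, so $d_i\leq3$, with equality for $h^0(\kappa)$ indices. By minimality, a column with $d_j<0$ would be zero, or would say that a nonzero linear form kills a nonzero section of $\kappa$. Both are impossible.
\end{proof}

\section{Theta functions of nodal curves}\label{analysis}

\subsection{Theta functions}
Let $C$ be a smooth curve of genus $g$ with a symplectic basis $(a_i,b_i)$ of simple closed curves. Let $v_1,\dots,v_g$ be the differentials dual to the $a_i$, and $\tau$ the Riemann matrix. We put
$$
\theta\car{\varepsilon_1}{\varepsilon_2}(z,\tau)=\sum_{m\in\ZZ^g+\varepsilon_1/2}\exp\bigl(i\pi\,\tp m\,\tau\, m+2i\pi\,\tp m\,(z+\varepsilon_2/2)\bigr).
$$
For a theta characteristic $\kappa$, we denote by $\theta[\kappa]$ the theta function whose divisor is $\{L\mid H^0(\kappa\otimes L)\neq0\}$. For a linear form $u$ on $H^0(\omega_C)$, let $z(u)=(u(v_1),\dots,u(v_g))$. We use three classical facts.
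\begin{enumerate}
\item[(T1)] The characteristic of $\theta[\kappa]$ is $\varepsilon_1=(q(a_i))$, $\varepsilon_2=(q(b_i))$, where $q$ is the quadratic form of the spin structure $\kappa$. For a simple closed curve $a$, one has $q(a)=0$ exactly when the spin structure induced near $a$ is the one which extends to a disc \cite{atiyah,johnson}.
\item[(T2)] If $w_1,\dots,w_r$ is a basis of $H^0(\kappa)$, the polynomial $\det(u(w_aw_b))$ is nonzero, and the initial form of $\theta[\kappa](z(u),\tau)$ is a constant multiple of it \cite{kempf}.
\item[(T3)] Under a change of symplectic basis, the eighth power of this initial form is multiplied by $j^4$, where $j$ is the factor which multiplies the determinant of the $a$-periods. This is the transformation formula \cite{igusa}.
\end{enumerate}
If $C$ is disconnected, $g$ is the sum of the genera and $\theta[\kappa]$ is the product over the components, rational ones contributing $1$. The three facts remain true.

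\subsection{The analytic discriminant}\label{periods}
Let $X$ be a nodal plane curve of degree $d$, with normalization $C$, and let $p=p(d)$. Choose cycles $a_1,\dots,a_g,b_1,\dots,b_g$ on $C$ as above, away from the nodes. Choose a spanning tree of the dual graph $\Gamma$ of $X$. There are $p-g$ nodes outside the tree. Around each of them draw a small loop on one branch, and call these loops $a_{g+1},\dots,a_p$. We put
$$\Omega=\Bigl(\int_{a_j}\eta_{f}\Bigr)_{f,\,j},$$
where $f$ runs through the monomials of $V_{d-3}$. If $X$ is smooth, this is the usual matrix of $a$-periods.

The residues identify $H^0(\omega_X)/H^0(\omega_C)$ with $H_1(\Gamma,\CC)$, and the integrals on the loops are $2i\pi$ times a system of integral coordinates on it. So $\Omega$ is invertible, and up to sign $\det\Omega$ depends only on the symplectic basis of $C$.

Now let $M$ be regular. By (T2) there is a constant $\gamma\neq0$ such that
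\begin{equation}\label{gamma}
\theta[\kappa](z(u),\tau)=\gamma\,\Cat_M(u)+(\text{terms of degree}>r\text{ in }u).
\end{equation}
We define the \emph{analytic discriminant} of $M$ by
$$\Phi(M)=(2\pi)^{4p}\,\frac{\gamma^8}{(\det\Omega)^4}.$$
By (T3), it is independent of all choices.

\begin{lemma}\label{degree}
For a positive type, $\Phi$ is homogeneous of degree $4np+8r$.
\end{lemma}

\begin{proof}
Replace $M$ by $tM$. Then $\eta_f$ is multiplied by $t^{-n}$, and $\det\Omega$ by $t^{-np}$. For a fixed linear form $u$ on $V_{d-3}$, the vector $z(u)$ is multiplied by $t^n$, and $\Cat_M(u)$ by $t^{(n-1)r}$. So $\gamma$ is multiplied by $t^r$.
\end{proof}

The next result is proved in \S\,\ref{degeneration}.

\begin{proposition}\label{holomorphic}
Assume that some member of $\sS$ has a smooth curve.
\begin{enumerate}
\item $\Phi$ is holomorphic on the set of regular matrices.
\item For each $u$, the function $\Phi(M)\Cat_M(u)^8$ extends holomorphically to the set of all matrices with a nodal curve.
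\end{enumerate}
\end{proposition}

\subsection{Direct sums}

\begin{proposition}\label{sum}
Let $M$ and $N$ be regular, of any types, and assume that the curves $F=\det M=0$ and $G=\det N=0$ are transversal. Then
$$\Phi(M\oplus N)=\Phi(M)\,\Phi(N)\,\Tact(F,G)^2 .$$
\end{proposition}

\begin{proof}
Let $d,e$ be the degrees. The normalization of $FG=0$ is the disjoint union of the two normalizations, and the theta function is a product. As a function on the dual of $H^0(\omega_C)$, the catalecticant is also a product, since $(M\oplus N)^{-1}=M^{-1}\oplus N^{-1}$. So $\gamma$ is multiplicative, and we must compare the periods.

Form a spanning tree from the two given trees and one of the $de$ intersection points. For $f\in V_{d-3}$, the differential attached to $Gf$ equals $\eta_f$ on the first curve and $0$ on the second, and symmetrically for $FV_{e-3}$. These differentials have no residue at the intersection points. So the period matrix is block triangular in a suitable basis, and
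$$\det\Omega(FG)=\pm(2i\pi)^{de-1}\rho\,\det\Omega(F)\det\Omega(G).$$
Here $\rho$ is the determinant of the residue map
$$V_{d+e-3}\big/(GV_{d-3}\oplus FV_{e-3})\longrightarrow\Bigl\{(c_P)\in\CC^{de}\Bigm|\sum c_P=0\Bigr\}.$$
The source has the volume form induced by the three monomial bases, and the target has the one given by $de-1$ of the coordinates. Since $p(d+e)=p(d)+p(e)+de-1$, it remains to see that $\rho^{-4}=\Tact(F,G)^2$.

This is trivial for two lines, so let $d+e\geq3$. The residue of a form $h$ at $P$ is $h(P)$ divided by the Jacobian of $(F,G)$ in an affine chart. It makes sense for transversal curves over any field, and the map above is still bijective. Indeed the Koszul complex of $(F,G)$ shows that the sum $GV_{d-3}+FV_{e-3}$ is direct and consists of all the forms vanishing at the $de$ points, and the dimensions agree.

Let $R=\ZZ[F,G,1/\Tact]$, where $F,G$ now have indeterminate coefficients. Then $\rho$ is a unit on the Galois cover of $\Spec R$ which orders the intersection points, and a change of order only affects its sign. So $\rho^2$ is a unit of $R$, that is, $\rho^2=\pm\Tact^k$ with $k\in\ZZ$. The degree of $\rho^2$ in $F$ is
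$$-2(de-1+p(e))=-e(2d+e-3),$$
hence $k=-1$.
\end{proof}

\section{Comparison of the two discriminants}\label{comparison}

We first show that $\Phi$ is a power of an equation of $\sZ$, up to a constant. We then compute it for matrices of size $1$. Direct sums give the exponent and the constant in general.

\subsection{The divisor of $\Phi$}

\begin{proposition}\label{divisor}
Assume that the type is positive and $d\geq3$. Then $\sZ_\CC$ is a hypersurface. If $\Delta_0$ is an irreducible equation of it, then $\Phi=c\,\Delta_0^k$ with $c\in\CC^\times$ and $k\geq1$.
\end{proposition}

\begin{proof}
By Lem.~\ref{normalform} and \ref{generic}, the matrices which do not have a nodal curve form a proper closed subset of the irreducible variety $\sZ_\CC\neq\sS$. This subset has codimension $\geq2$ in $\sS$. By Prop.~\ref{holomorphic} and Hartogs' theorem, $\Phi(M)\Cat_M(u)^8$ is entire. Being homogeneous, it is a polynomial. Taking $u$ general, we see that $\Phi$ is a rational function. It has positive degree, and neither zeros nor poles outside $\sZ_\CC$. The result follows.
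\end{proof}

\subsection{Curves of odd degree}
We need the key formula of Moret-Bailly, in the following form. Let $f:A\to S$ be an abelian scheme of dimension $g$, with Hodge line bundle $\hodge$. Let $L$ be a symmetric line bundle, rigidified along the zero section, which defines a principal polarization. At a complex point, give $\hodge$ the norm $\|\alpha\|^2=|\int_A\alpha\wedge\bar\alpha|$. Give $L$ the metric with invariant curvature for which the rigidification is isometric, and $f_*L$ the $L^2$ norm for the Haar measure of mass $1$.

\begin{theorem}[{\cite{MB}; see also \cite[Th.~I.5.1]{FC}}]\label{key}
The line bundle $(f_*L)^{8}\otimes\hodge^{4}$ has a trivialization, compatible with base change, whose norm at each complex point is $(2\pi)^{4g}$. \qed
\end{theorem}

Let $d=2m+3$ with $m\geq0$. A matrix of type $(d)$ is a form $F$. It is regular when $F$ is smooth, and then $\kappa=\OO(m)$ and $\Cat(u)=\det(u(x^{\alpha+\beta}))_{|\alpha|=|\beta|=m}$ is Sylvester's catalecticant.

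\begin{theorem}\label{odd}
Let $F=0$ be a smooth plane curve of degree $d=2m+3$ and genus $g$. The initial form of $\theta[\OO(m)](z(u),\tau)$ is $\gamma\Cat(u)$, where
$$(2\pi)^{4g}\,\frac{\gamma^8}{(\det\Omega)^4}=(-1)^{(d-1)/2}\Disc F .$$
\end{theorem}

\begin{proof}
By Lem.~\ref{degree}, $\Phi$ has degree $3(d-1)^2$. So Prop.~\ref{divisor} gives $\Phi=c\Disc$.

\emph{The modulus of $c$.} Let $R=\ZZ[F,1/\Disc]$, with $F$ the generic form. Let $f:J\to\Spec R$ be the Jacobian of the universal curve, $e$ its zero section, and $\Theta$ the symmetric theta divisor defined by $\kappa$. If $L$ is the rigidification of $\OO(\Theta)$, then $f_*L=e^*\OO(-\Theta)$. A local equation of $\Theta$ along $e$ thus gives a generator of $f_*L$.

\'Etale locally near a point of $e$, the cohomology of $\kappa$ twisted by a Poincar\'e bundle is computed by a square matrix of size $r$, whose determinant is an equation of $\Theta$. The modules $H^0(\kappa)$ and $H^1(\kappa)$ are free of rank $r$ over $R$, so this matrix vanishes along $e$. Its linear part is the cup product $H^1(\OO)\otimes H^0(\kappa)\to H^1(\kappa)$. By Serre duality, this is the matrix $(u(x^{\alpha+\beta}))$ up to changes of bases. After division by a unit, the equation therefore has initial form $\Cat$. This condition determines its class in $e^*\OO(-\Theta)$, so we get a global generator $\varphi$ of $f_*L$.

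Let $\eta$ be the exterior product of the differentials attached to the monomials. The trivialization of Th.~\ref{key} is $\xi\,\varphi^8\otimes\eta^4$ with $\xi\in R^\times=\pm\Disc^\ZZ$. At a complex point, let $Y=\operatorname{Im}\tau$ and $dz=v_1\wedge\dots\wedge v_g$. The generator $\theta=\theta[\kappa]$ of $f_*L$ satisfies $\|\theta\|^2=\det(2Y)^{-1/2}$, and $\|dz\|^2=\det(2Y)$. So $\theta^8\otimes dz^4$ has norm $1$. Since $\theta=\pm\gamma\varphi$ and $\eta=\det\Omega\cdot dz$, we find
$$|\xi|\,|\gamma|^{-8}\,|\det\Omega|^4=(2\pi)^{4g},$$
that is, $|\Phi|=|\xi|$. Hence $|c|=1$.

\emph{The argument of $c$.} By Harnack's theorem there is a smooth real $F$ with $g+1$ real components. Take $g$ of them for the $a_i$, and choose the $b_i$ anti-invariant under conjugation. Then $\Omega$ is real and $\tau$ is purely imaginary. Pairing opposite terms of the series, we see that $\theta[\kappa](z,\tau)$ is real for real $z$. So $\gamma$ is real and $\Phi(F)>0$. By Lem.~\ref{sign}, the sign of $\Disc F$ is $(-1)^g=(-1)^{(d-1)/2}$.
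\end{proof}

For $d=3$, this is Jacobi's expression of the discriminant of an elliptic curve by the derivative of the odd theta function.

\subsection{The main identity}

\begin{theorem}\label{main}
Let $M$ be a regular matrix of positive type, and let $\gamma$ be the initial coefficient \eqref{gamma} of its theta function. Then
$$(2\pi)^{4p}\,\frac{\gamma^8}{(\det\Omega)^4}=\Delta(M).$$
\end{theorem}

\begin{proof}
We show that $\Phi$ has the properties listed in Prop.~\ref{defdelta}, which proves that proposition as well. If $d\leq2$, then $p=0$ and $\Phi=1$. Let $d\geq3$. The degree is given by Lem.~\ref{degree}. By Th.~\ref{odd} and Prop.~\ref{sum}, $\Phi$ satisfies \eqref{diagonal}. Since $\sZ_\CC$ is defined over $\QQ$, we can take $\Delta_0$ integral and primitive in Prop.~\ref{divisor}. We must prove that $k=1$ and $c=\pm1$.

\emph{The exponent.} We know that $k=1$ for the type $(d)$. Consider the type $(1,1,1)$. If the three conics $A_k$ have a common point $y$, the three vectors $A_ky$ are orthogonal to $y$, hence dependent. So $\Delta_0$ is the resultant of the conics, up to sign. It has degree $12$, like $\Phi$, and again $k=1$.

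Up to order, any positive type with $d\geq3$ begins with one of these two. In the space of this smaller type, take a line $M_1(t)$ which crosses the nonregular hypersurface transversally at a general point $M_1(0)$. The curve of $M_1(0)$ is reduced, by Lem.~\ref{generic}. Let $N$ be a general diagonal matrix for the remaining indices; its curve is transversal to that of $M_1(0)$. By Prop.~\ref{sum}, $\Phi(M_1(t)\oplus N)$ has a simple zero at $t=0$. Hence $k=1$.

\emph{The constant.} The zero scheme of $\Delta_0$ over $\ZZ$ is irreducible, and its generic point is in the closed set $\sZ$. So it is contained in $\sZ$. By Lem.~\ref{generic}, the restriction of $\Delta_0$ to diagonal matrices is then nonzero modulo each prime. The same is true of the right hand side of \eqref{diagonal}, since general curves are smooth and transversal in any characteristic. Thus $c$ is the quotient of two primitive integral polynomials, and $c=\pm1$.
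\end{proof}

With Prop.~\ref{exist}, we obtain:

\begin{corollary}\label{net}
Let $C$ be a smooth connected curve of genus $\geq1$, and $F=0$ any nodal plane model of $C$. Let $\kappa$ be a theta characteristic with $\theta[\kappa](0,\tau)\neq0$, and $M$ the corresponding net of quadrics, with $\det M=F$. Then
$$\theta[\kappa](0,\tau)^8=\Bigl(\frac{\det\Omega}{(2\pi)^p}\Bigr)^4\Delta(M).\qed$$
\end{corollary}

In the same way, the type $(3,1,\dots,1)$ gives all the nonzero gradients of odd theta functions.

\begin{remark*}
A smooth quartic $F$ has $36$ nets $M_\kappa$, and
$$\Bigl((2\pi)^{54}\,\frac{\chi_{18}(\tau)}{(\det\Omega)^{18}}\Bigr)^8=\prod_\kappa\Delta(M_\kappa).$$
The product is an invertible regular function on the smooth quartics, of degree $36\cdot12=16\cdot27$. It is therefore a constant multiple of $(\Disc F)^{16}$, which is Klein's statement. By \eqref{klein}, the constant is $2^{224}$. For $d\geq6$, the type $(3,3,1,\dots,1)$ gives smooth curves with a vanishing even Thetanullwert.
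\end{remark*}

\subsection{Expression of $\Disc F$ by a Thetanullwert}
Let $M$ be linear of size $d\geq3$. The cofactors $(\Cof M)_{ij}$ with $i\leq j$ are $d(d+1)/2$ elements of $V_{d-1}$, a space of the same dimension. Let $P(M)$ be their determinant in the monomial basis. It has degree $d(d^2-1)/2$. Recall that $\varepsilon_d=-1$ if $d\equiv3\pmod4$, and $\varepsilon_d=1$ otherwise.

\begin{proposition}\label{salmon}
One has $\Disc(\det M)=\varepsilon_d\,\Delta(M)\,P(M)^2$.
\end{proposition}

\begin{proof}
We first check that $P$ is nonzero in any characteristic. Take $M=\diag(l_i)+tN$, with $l_i$ and $N$ general. Up to sign, the lowest coefficients in $t$ of the cofactors are
$$\prod_{k\neq i}l_k\qquad\text{and}\qquad N_{ij}\prod_{k\neq i,j}l_k\quad(i<j).$$
These forms are independent: evaluate a relation at the points $l_i=l_j=0$, and then on the lines $l_i=0$.

Let $\sZ'$ be the set of matrices having corank $\geq2$ at some point. The variety of quadrics of corank $\geq2$ is irreducible, of codimension $3$ and degree $\binom{d+1}3$ \cite{HT}. So $\sZ'$ is the irreducible hypersurface defined by its Chow form, which has degree $3\binom{d+1}3=\deg P$ in $M$. On $\sZ'$ the cofactors have a common zero, and $P$ vanishes. Hence $P$ is an irreducible equation of $\sZ'$.

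The polynomial $\Disc(\det M)$ vanishes on $\sZ$ and on $\sZ'$. These hypersurfaces are distinct, since a general diagonal matrix is in $\sZ'$ only. Let $M$ have corank $\geq2$ at $x$. The differential of $\Disc$ at $\det M$ is a multiple of the evaluation at $x$, and every first variation of $\det M$ vanishes at $x$. So the order along $\sZ'$ is at least $2$, and $\Delta P^2$ divides $\Disc(\det M)$. Both have degree $3d(d-1)^2$. Both are primitive, the second by Lem.~\ref{generic}. So they agree up to sign.

Take $M$ real, with $M(1,0,0)=\Id$, with a smooth curve, and close to a general real diagonal matrix. Then $\Delta(M)>0$ by \eqref{diagonal}. Each real line through $(1:0:0)$ meets $X$ in real points only. So $X(\RR)$ consists of $\lfloor d/2\rfloor$ nested ovals around this point, and of one more component if $d$ is odd \cite{HV}. Moreover $F(1,0,0)>0$. If $d$ is even, the set $F\leq0$ is thus made of annuli and at most one M\"obius band. In both cases Lem.~\ref{sign} shows that $\Disc F$ has the sign $\varepsilon_d$.
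\end{proof}

Every curve has a nonzero Thetanullwert. So every smooth $F$ is a linear symmetric determinant, and Cor.~\ref{net} gives Klein's formula in degree $d$.

\begin{corollary}\label{alldegrees}
Let $F=0$ be a smooth plane curve of degree $d\geq3$ and genus $g$. For any linear symmetric $M$ with $\det M=F$, with theta characteristic $\kappa$,
$$\Disc F=\varepsilon_d\,P(M)^2\,(2\pi)^{4g}\,\frac{\theta[\kappa](0,\tau)^8}{(\det\Omega)^4}.\qed$$
\end{corollary}

\begin{remark*}
If $d$ is even and $d\geq6$, we do not know an expression of $\Disc F$ free of an auxiliary factor such as $P(M)$.
\end{remark*}

\subsection{Types with negative entries}
Such types may occur in Prop.~\ref{exist} when $h^0(\kappa)\geq2$. Let $-e_1,\dots,-e_k$ be the negative entries, placed last, and let $d'$ be the sum of the positive ones. Then
$$M=\begin{bmatrix}M_+&B\\\tp B&0\end{bmatrix}.$$
Let $N$ be a matrix of type $(e_1,\dots,e_k)$. For $s\in\CC$, the matrix $M_++s\,BN\,\tp B$ has the positive type of $M_+$.

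\begin{theorem}\label{negative}
Let $M$ be regular. Choose $N$ regular, with a curve transversal to that of $M$, and let $w=4k\,p(d')+\sum_j(e_j^2-1)$. Then
$$(2\pi)^{4p}\,\frac{\gamma^8}{(\det\Omega)^4}=\lim_{s\to\infty}\frac{\Delta(M_++s\,BN\,\tp B)}{s^w\,\Delta(N)\,\Tact(\det M,\det N)^2}.$$
\end{theorem}

\begin{proof}
Put
$$
M_t=\begin{bmatrix}M_+&B&0\\\tp B&0&t\Id\\0&t\Id&N\end{bmatrix},\qquad
H_t=\begin{bmatrix}0&t\Id\\t\Id&N\end{bmatrix},\qquad M'_t=M_++t^{-2}BN\,\tp B .
$$
The type of $M_t$ has a member with a smooth curve, namely the direct sum of a general matrix of the type of $M_+$ and of $H_1$. The matrix $M_0=M\oplus N$ is regular. By Prop.~\ref{holomorphic}, Prop.~\ref{sum} and Th.~\ref{main},
$$\lim_{t\to0}\Phi(M_t)=\Phi(M)\,\Delta(N)\,\Tact(\det M,\det N)^2 .$$

For small $t\neq0$, the Schur complement of $H_t$ in $M_t$ is $M'_t$. So $M_t$ is congruent to $M'_t\oplus H_t$ by a block unipotent matrix of forms. This congruence has determinant $1$ on $W$ and on $W'$, and does not change $\Phi$.

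The matrices $M'_t\oplus H_t$ and $M'_t$ have the same curve, the same $\kappa$ and the same products of sections. Adding $H_t$ multiplies the equation by $\pm t^{2k}$, hence $(\det\Omega)^{-4}$ by $t^{8kp(d')}$. It multiplies the number $D$ of \S\,\ref{thetachar} by $\pm t^{h}$, where $8h=\sum(e_j^2-1)$, hence $\gamma^8$ by $t^{16h}$. Thus $\Phi(M_t)=t^{2w}\Delta(M'_t)$, and we put $s=t^{-2}$.
\end{proof}

\section{Serre's conjecture over a ring}\label{serre}

\subsection{The Torelli morphism over $\ZZ$}
Let $\mathsf M_3$ be the stack of smooth curves of genus $3$ over $\ZZ$. Let $\mathsf A_3^\circ$ be the stack of principally polarized abelian threefolds with indecomposable geometric fibres. We normalize $\chi_{18}$ as the section
$$\chi=2^{-28}(2\pi)^{54}\,\chi_{18}(\tau)\,(dz_1\wedge dz_2\wedge dz_3)^{18}$$
of $\hodge^{18}$. It is defined over $\ZZ$ by \cite{ichikawa}; on $\mathsf A_3^\circ$ this also follows from the proof below. If $\alpha$ is a basis of $\hodge$, we write $\chi=\chi(A,\alpha)\,\alpha^{18}$.

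\begin{theorem}\label{torelli}
Let $R$ be any commutative ring, let $(A,\lambda)\in\mathsf A_3^\circ(R)$, and let $\alpha$ be a basis of $\hodge$. There are $b,c\in R$ with
$$\chi(A,\alpha)=b^2-4c$$
such that $\Spec R[T]/(T^2-bT+c)$ represents the functor of pairs $(C,\phi)$, where $C$ is a smooth curve of genus $3$ and $\phi:\Jac C\to(A,\lambda)$ is a polarized isomorphism.
\end{theorem}

\begin{proof}
This functor is a fibre of the Torelli morphism $t:\mathsf M_3\to\mathsf A_3^\circ$. Let $\sigma$ be the involution $(C,\phi)\mapsto(C,-\phi)$. By \cite{ueno} and the precise Torelli theorem \cite{lauter}, $t$ is representable and surjective. A geometric fibre has one point in the hyperelliptic case, and otherwise two points exchanged by $\sigma$.

The morphism $t$ is proper. Indeed, if the Jacobian of a curve has good and indecomposable reduction, the stable reduction of the curve is of compact type with only one component of positive genus, hence smooth. So $t$ is finite. It is flat, since both stacks are smooth of relative dimension $6$ over $\ZZ$. Its codifferential is the multiplication
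$$\Sym^2H^0(\omega_C)\longrightarrow H^0(\omega_C^2)$$
(see \cite{OS}), which is bijective for plane quartics in any characteristic. Hence $\mathcal B=t_*\OO$ is locally free of rank $2$.

By Mumford's isomorphism $\det H^0(\omega_C^2)\simeq\hodge^{13}$ over $\ZZ$ \cite[Th.~5.10]{mumford}, the determinant of the codifferential is a section $\mu$ of $\hodge^9$ on $\mathsf M_3$. As $-1$ acts by $-1$ on $\hodge$, we have $\sigma\mu=-\mu$. On the universal smooth quartic, with the standard basis $\eta$ of $\hodge$, the function $\mu/\eta^9$ is a unit of $\ZZ[F,1/\Disc]$ of degree $27$. So it equals $\pm\Disc F$, and \eqref{klein} gives $\mu^2=t^*\chi$.

On a small \'etale chart of $\mathsf A_3^\circ$, trivialize $\hodge$ and write $\mathcal B=\OO[T]/(T^2-bT+c)$. We have $\sigma T=b-T$, since this holds on the dense locus where $t$ is \'etale. The Fitting ideal of the relative differentials of $t$ is generated by $2T-b=T-\sigma T$, and also by $\mu$. Neither is a zero divisor, so their quotient is a unit. It is invariant under $\sigma$, hence lies in $\OO^\times$. Therefore $x\mapsto(x-\sigma x)/\mu$ defines a global isomorphism
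$$\mathcal B/\OO\simeq\hodge^{-9},$$
which carries the discriminant of $\mathcal B$ to $\chi$. Pull this back to $R$, and take for $T$ a lifting of $\alpha^{-9}$.
\end{proof}

\begin{corollary}
Assume that $2$ is invertible in $R$, or that $R$ is a normal domain in which $2\neq0$. Then $(A,\lambda)$ is the Jacobian of a smooth curve over $R$ if and only if $\chi(A,\alpha)$ is a square in $R$. \qed
\end{corollary}

\subsection{Characteristic $2$}
Let $K$ be a field of characteristic $2$. Let $R$ be the reduction modulo $8$ of a Cohen ring of $K$; if $K$ is perfect, this is the ring of Witt vectors of length $3$. Since $\mathsf A_3^\circ$ is smooth, any $(A,\lambda)\in\mathsf A_3^\circ(K)$ lifts to $R$.

\begin{corollary}\label{char2}
Let $\widetilde A$ be any lifting of $(A,\lambda)$ to $R$, and $\alpha$ a basis of $\hodge$. Write $\chi(\widetilde A,\alpha)=b^2-4c$ in any way, and let $\bar b,\bar c$ be the images of $b,c$ in $K$.
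\begin{enumerate}
\item $(A,\lambda)$ is geometrically a hyperelliptic Jacobian if and only if $\bar b=0$.
\item Otherwise, $\varepsilon$ is the character of the equation $T^2+T=\bar c/\bar b^2$.
\end{enumerate}
If $K$ is finite and $\bar b\ne0$, the norm of $\chi(\widetilde A,\alpha)$ in $\ZZ/8\ZZ$ is $1$ if $(A,\lambda)$ is a Jacobian over $K$, and $5$ if it is not.
\end{corollary}

\begin{proof}
For the pair $(b,c)$ of Th.~\ref{torelli}, the fibre of $t$ at $(A,\lambda)$ is $T^2+\bar bT+\bar c=0$. It has one geometric point exactly when $\bar b=0$. Otherwise the Galois group acts on its two points by $\varepsilon$. This gives (1) and (2) for that pair.

For another pair $(b',c')$, we have $b'^2\equiv b^2\pmod2$, so $b'=b+2h$. Then $4(c'-c-bh-h^2)=0$. Hence $\bar c/\bar b^2$ changes by $(\bar h/\bar b)+(\bar h/\bar b)^2$, which does not affect the character. Finally, if $K$ is finite, the norm of $b^2(1-4c/b^2)$ is $1+4\operatorname{Tr}_{K/\mathbb F_2}(\bar c/\bar b^2)$.
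\end{proof}

\appendix
\section{}

\subsection{Degeneration of theta functions}\label{degeneration}

\begin{lemma}\label{limit}
Let $M_t$ be a holomorphic family in $\sS$ over a disc, with $X_t$ smooth for $t\neq0$ and $X_0$ nodal. Then $\Phi(M_t)\Cat_{M_t}(u)^8$ is bounded near $0$. If $M_0$ is regular, $\Phi(M_t)$ tends to $\Phi(M_0)$.
\end{lemma}

\begin{proof}
Choose on $X_0$ the cycles $a_1,\dots,a_p,b_1,\dots,b_g$ of \S\,\ref{periods}, where $g$ refers to the normalization $C$ of $X_0$. They avoid the nodes, so they extend to $X_t$. Over a slit disc, complete them to a symplectic basis of $X_t$ by cycles $b_{g+1},\dots,b_p$. The matrix $\Omega(t)$ is holomorphic and invertible at $0$. Hence the normalized differentials $v_i(t)$, seen in $V_{d-3}$, and the vector $z_t(u)\in\CC^p$ are holomorphic at $0$. The limits of $v_1,\dots,v_g$ have no residues, and are the normalized differentials of $C$. So the upper left block of size $g$ of $\tau(t)$ tends to the Riemann matrix of $C$.

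Near a node $e$ the family has an equation $s_1s_2=t^{m_e}$ with $m_e\geq1$. The vanishing cycle is homologous to $\sum_{j>g}\ell_{ej}a_j$ for some vector $\ell_e\in\ZZ^p$ whose first $g$ coordinates are zero. Integrating the $v_i(t)$ across the necks, one gets the classical expansion (cf.~\cite[Ch.~III]{fay})
$$\tau(t)=\frac{\log t}{2i\pi}\sum_em_e\,\ell_e\,\tp\ell_e+O(1).$$
Up to sign, the last $p-g$ basis vectors are among the $\ell_e$. So $\operatorname{Im}\tau(t)$ is bounded below by a fixed positive definite matrix, and $\tp m\,\operatorname{Im}\tau(t)\,m$ tends to infinity unless the last $p-g$ coordinates of $m$ vanish. In particular the series $\theta[\kappa_t](z_t(u),\tau(t))$ is dominated, locally uniformly in $u$, by a convergent series independent of $t$. Its term of degree $r$ in $u$, which is $\gamma(M_t)\Cat_{M_t}(u)$, is thus bounded. This proves the first assertion.

Assume now that $M_0$ is regular. Near the chosen cycles, the cokernels of the $M_t$ form a holomorphic family of square roots of the canonical bundle, $t=0$ included. By (T1), the values of $q$ on these cycles can be computed on $C$. For $j>g$ the loop $a_j$ bounds a disc in $C$, so $q(a_j)=0$. By dominated convergence, $\theta[\kappa_t](z_t(u),\tau(t))$ tends to the theta function of $(C,\kappa_0)$, locally uniformly in $u$. Taking the terms of degree $r$, and using $\Cat_{M_0}\neq0$, we get $\gamma(M_t)^8\to\gamma(M_0)^8$.
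\end{proof}

\begin{proof}[Proof of Prop.~\ref{holomorphic}]
Both functions are holomorphic outside the hypersurface $\Disc(\det M)=0$. Expand them in Laurent series along the smooth locus of this hypersurface, taken with its reduced structure, within the open sets considered. By Lem.~\ref{limit}, applied to transversal discs, the polar parts vanish. So both functions extend in codimension $1$, hence everywhere on these open sets. Finally, let $M_0$ be regular. Lem.~\ref{limit}, applied to a general line through $M_0$, shows that the extension of $\Phi$ takes the value $\Phi(M_0)$ there.
\end{proof}

\subsection{The sign of the discriminant}

\begin{lemma}\label{sign}
Let $F$ be a smooth real form of degree $d\geq2$. If $d$ is odd, $\Disc F$ has the sign $(-1)^{s-1}$, where $s$ is the number of components of the real curve. If $d$ is even, it has the sign $(-1)^{E}$, where $E$ is the Euler characteristic of the subset $F\leq0$ of $\PP^2(\RR)$.
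\end{lemma}

\begin{proof}
This is true for $x_0^d+x_1^d+x_2^d$. A general real path from this form to $F$ crosses $\Disc=0$ transversally, at curves with a single node, which is real. Each crossing changes the sign of $\Disc$. If $d$ is even, it changes $E$ by $\pm1$, by Morse theory.

Let $d$ be odd. The crossing changes $s$ by $\pm1$ if the node is isolated, or if its two branches lie on the same real circle of the normalization. No other case occurs. Indeed, two circles of $\PP^2(\RR)$ crossing exactly once are both noncontractible. As $d$ is odd, there would be a third noncontractible circle, and it would meet them in further singular points.
\end{proof}

\end{document}
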